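\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gK}{\mathfrak{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nuc}{\nu_{\rm c}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}
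\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The strong Scott conjecture in the Brown--Ravenhall model]{The strong Scott conjecture\\ for Brown--Ravenhall atoms and molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Lieb's strong Scott conjecture in the relativistic model of Brown and Ravenhall. The convergence of the density is pointwise, and it holds for atoms and molecules up to and including the critical nuclear charge. We also bound the density of the interacting electrons, uniformly in their number and with the optimal singularity at the nuclei.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The Brown--Ravenhall model}

In \cite{FM}, Frank and Merz found the exact order of the singularity that the density of a Chandrasekhar atom without electron repulsion has at the nucleus. Their proof is a comparison with a massless, scale invariant operator. We carry this comparison over to interacting electrons in the model of Brown and Ravenhall \cite{BR} and use it to prove the strong Scott conjecture for that model. The history of the problem is described in Subsection~\ref{s:background}.

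Let $p=-i\nabla$, let $D=\bm\alpha\cdot p+\beta$ be the free Dirac operator in the standard representation, and put
$$
E:=\sqrt{1+p^2}\,,\qquad \Lambda:=\one_{(0,\infty)}(D)\,,\qquad \gH:=\Lambda L^2(\R^3:\C^4)\,.
$$
A single electron in the field of a point nucleus is described by
$$
B_\nu:=\Lambda\left(D-1-\nu|x|^{-1}\right)\Lambda\quad\text{in}\ \gH\,.
$$
By \cite{EPS}, this operator is bounded from below precisely when $\nu\leq\nuc:=2/(\frac\pi2+\frac2\pi)$. Here and below we take the Friedrichs extension from functions in $H^1$. For $0<\nu\leq\nuc$ the negative spectrum of $B_\nu$ is discrete. With orthonormal eigenfunctions $\psi_n$ spanning the negative spectral subspace, the \emph{hydrogenic} density matrix and density are
$$
\gamma^H_\nu(x,y):=\sum_n\psi_n(x)\psi_n(y)^*\,,\qquad \rho^H_\nu(x):=\sum_n|\psi_n(x)|^2\,.
$$

A molecule with $N$ electrons and nuclei at $R_1,\ldots,R_J$ is described by
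$$
H_N:=\Lambda^{\otimes N}\Big(\sum_{n=1}^N\big(D_n-1-V(x_n)\big)+\sum_{n<n'}\frac{\epsilon}{|x_n-x_{n'}|}\Big)\Lambda^{\otimes N}\quad\text{in}\ \bigwedge^N\gH\,,
$$
where $V(x):=\sum_j\nu_j|x-R_j|^{-1}$ and $\epsilon\geq0$. One arrives at this operator from atomic units by measuring lengths in units of $c^{-1}$ and energies in units of $c^2$, where $c$ is the speed of light. Then $\epsilon=1/c$, and $\nu_j=Z_j/c$ for a nucleus of charge $Z_j$.

A ground state is an eigenfunction $\Psi$ with eigenvalue $\cE_N:=\inf\spec H_N$. We normalize it by $\|\Psi\|^2=N$. Its density matrix and density are
$$
\gamma(x,y):=\int\Psi(x,X)\Psi(y,X)^*\,dX\,,\qquad \rho(x):=\Tr_{\C^4}\gamma(x,x)\,,
$$
where $X$ collects the space and spinor variables of the electrons $2,\ldots,N$. Our first result is the strong Scott conjecture.

\begin{theorem}\label{main}
Fix $\nu_1,\ldots,\nu_J\in(0,\nuc]$ and $A<\infty$. Consider any sequence of ground states along which
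$$
N\to\infty\,,\qquad \epsilon N\leq A\,,\qquad \min_{i\neq j}|R_i-R_j|\to\infty\,.
$$
Then, for every $j$, locally uniformly in $x,y\in\R^3\setminus\{0\}$,
$$
\gamma(R_j+x,R_j+y)\to\gamma^H_{\nu_j}(x,y)\qquad\text{and}\qquad\rho(R_j+x)\to\rho^H_{\nu_j}(x)\,.
$$
\end{theorem}

\begin{remark}
(a) Let $\rho_Z$ be the ground state density of a neutral atom in atomic units. The theorem says that $c^{-3}\rho_Z(x/c)\to\rho^H_\nu(x)$ for all $x\neq0$ as $Z\to\infty$ with $Z/c=\nu\leq\nuc$. No test function and no spherical average is needed.\\
(b) In a molecule, the nuclear distances in atomic units only have to be large compared with $Z^{-1}$. The molecule need not be neutral, and $N$ may diverge arbitrarily slowly.\\
(c) Ground states exist when $\epsilon(N-1)<\sum_j\nu_j$, that is, for neutral molecules and positive ions. We verify this in Lemma~\ref{existence}, so as to include $\nu_j=\nuc$.
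\end{remark}

\subsection{The singularity at the nuclei}

Theorem~\ref{main} rests on a bound that is uniform in $N$. To state it, let
\begin{equation}\label{eq:L}
\cL(z):=\frac12\left(\frac{\tan\frac{\pi z}2}{z}+\frac{z\cot\frac{\pi z}2}{1-z^2}\right),\qquad |z|<1\,.
\end{equation}
By \eqref{eq:laplace} below, $\cL$ increases strictly on $[0,1)$ from $1/\nuc$ to $\infty$. Hence, for $0<\nu\leq\nuc$, the equation $\nu\cL(1-\eta)=1$ has exactly one solution $\eta=\eta_\nu\in(0,1]$. We write $a\wedge b:=\min\{a,b\}$.

\begin{theorem}\label{main2}
Fix $\nu_1,\ldots,\nu_J\in(0,\nuc]$ and $A<\infty$. There are $\epsilon_0>0$ and $C<\infty$ such that, if $\epsilon\leq\epsilon_0$, $\epsilon N\leq A$ and $\min_{i\neq j}|R_i-R_j|\geq8$, then every ground state satisfies
\begin{equation}\label{eq:main2}
\rho(x)\leq C\sum_{j=1}^J\big(1\wedge|x-R_j|\big)^{-2\eta_{\nu_j}}\qquad\text{for all}\ x\notin\{R_1,\ldots,R_J\}\,.
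\end{equation}
Moreover, for $0<\nu\leq\nuc$ there is a $C_\nu<\infty$ such that
\begin{equation}\label{eq:main2h}
\rho^H_\nu(x)\leq C_\nu(1\wedge|x|)^{-2\eta_\nu}\,,\quad\text{while}\quad\liminf_{s\to0}\,s^{2\eta_\nu-3}\int_{|x|<s}\rho^H_\nu\,dx>0\,.
\end{equation}
\end{theorem}

\begin{remark}
(a) By \eqref{eq:main2h} and Theorem~\ref{main}, none of the exponents in \eqref{eq:main2} can be lowered.\\
(b) We have $\eta_{\nuc}=1$, $\eta_{3/4}=\frac12$ and $\eta_\nu\sim\nu/\pi$ as $\nu\to0$. The exponents in \cite{FM} behave like $2\nu/\pi$ for the Chandrasekhar operator and like $\nu^2/2$ for the Dirac operator. The three models therefore have different singularities.\\
(c) For an atom at the origin, dominated convergence gives $\int U\rho\to\int U\rho^H_\nu$ for every $U$ with $\int|U|(1\wedge|x|)^{-2\eta_\nu}dx<\infty$.\\
(d) We obtain no rate of convergence, and we do not study the decay of $\rho^H_\nu$ at infinity.
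\end{remark}

\subsection{Background: earlier results and the method}\label{s:background}

Scott's correction of order $Z^2$ to the Thomas--Fermi energy comes from the electrons at distance $Z^{-1}$ from the nucleus. Lieb \cite{Lieb81} conjectured that on this scale the density itself becomes hydrogenic. For nonrelativistic electrons this was proved by Iantchenko, Lieb and Siedentop \cite{ILS}, and Ivrii \cite{Ivrii} gave error bounds in $L^p$. Frank, Merz, Siedentop and Simon \cite{FMSS} treated the Chandrasekhar model, and Merz and Siedentop \cite{MS} the Furry model. Both relativistic results concern single atoms with subcritical charge, and the density is integrated against radial test functions. For Brown--Ravenhall atoms, Frank, Siedentop and Warzel \cite{FSW} derived the Scott correction to the energy in 2009. The statement about the density has, to our knowledge, remained open for every value of $\nu$. The subject is surveyed in \cite{FMS}.

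The argument of \cite{FM} has three steps. The whole density is bounded by a heat kernel, so that no sum over eigenfunctions has to be estimated. Subordination and positivity then remove the mass. Finally, the exponent is read off from the heat kernel bounds of \cite{BGJP} for the homogeneous operator. We keep this plan, but the steps have to be carried out differently. The operator $\Lambda|x|^{-1}\Lambda$ is nonlocal and matrix valued, so that there is no positivity in position space and \cite{BGJP} does not apply. Moreover, $\gamma$ is not a spectral projection.

In the first step we use the Pauli principle in place of the spectral theorem. In the second step we test the many-body equation with $1-e^{-t(-\Delta)^{\kappa}}$, acting on one electron, where $\kappa=1-\eta_\nu$. By subordination, the repulsion then has a sign and can be dropped. The mass is removed by a pointwise comparison of kernels in momentum space. In the third step, the estimate for the homogeneous operator becomes Jensen's inequality for exactly this value of $\kappa$. The resulting bounds give enough compactness to identify the limit of $\gamma$ by adding and removing one electron. Unlike \cite{ILS,FMSS,MS}, we use no asymptotics of the energy.

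\subsection*{Structure of this paper}
Section~\ref{s:one} is about the operator $B_\nu$. In Section~\ref{s:averages} we bound averages of $\rho$ over small balls, and in Section~\ref{s:pointwise} we deduce Theorem~\ref{main2}. Section~\ref{s:limit} contains the proof of Theorem~\ref{main}.

We write $a\lesssim b$ if $a\leq Cb$. Constants may depend on $A$, the $\nu_j$ and fixed exponents, but not on $N$, $\epsilon$, the $R_j$ or $\Psi$. Also, $\langle x\rangle:=(1+|x|^2)^{1/2}$.

\section{One-particle bounds}\label{s:one}

In this section $0<\nu\leq\nuc$, $B:=B_\nu$ and $\kappa:=1-\eta_\nu\in[0,1)$.

\subsection{Comparison with the massless operator}

We recall the partial wave decomposition of \cite{EPS}. Let $a_\pm:=((E\pm1)/(2E))^{1/2}$. The map
\begin{equation}\label{eq:T}
T\phi:=\big(a_+\phi,\ a_-\,|p|^{-1}\bm\sigma\cdot p\,\phi\big)
\end{equation}
is unitary from $L^2(\R^3:\C^2)$ onto $\gH$. Expanding $\hat\phi$ in spherical spinors identifies $f=T\phi$ with a family of functions $f_\tau\in L^2(\R_+,dp)$. Each channel $\tau$ carries two angular momenta $\ell,\ell'\geq0$ with $|\ell-\ell'|=1$. Functions of $|p|$ act by multiplication, and $\Lambda|x|^{-1}\Lambda$ acts on $f_\tau$ with the kernel
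$$
k_\tau(p,q)=\frac1\pi\big(a_+(p)a_+(q)\,Q_\ell+a_-(p)a_-(q)\,Q_{\ell'}\big)\big(\cosh(t-s)\big)\,,
$$
where $p=e^t$, $q=e^s$, and $Q_0\geq Q_1\geq\ldots>0$ are the Legendre functions of the second kind. For mass zero one has $a_\pm^2=\frac12$, and the largest of the kernels is
$$
k(t):=\frac{(Q_0+Q_1)(\cosh t)}{2\pi}=\frac1\pi\sum_{n\geq1}\Big(\frac{e^{-(2n-1)|t|}}{2n-1}+\frac{2n\,e^{-2n|t|}}{4n^2-1}\Big).
$$
This function is even and positive, has a logarithmic singularity at zero and is $O(e^{-|t|})$ at infinity. Termwise integration gives
\begin{equation}\label{eq:laplace}
\int_\R k(t)e^{zt}\,dt=\cL(z)\,,\qquad|z|<1\,.
\end{equation}
In particular, $\nuc\cL(0)=1=\nu\cL(\pm\kappa)$. We also note that, for $a<1$,
\begin{equation}\label{eq:tail}
\int_{-\infty}^0k(t-s)e^{a|s|}\,ds\lesssim e^{-t}\qquad\text{for}\ t\geq0\,.
\end{equation}
Since $2a_+(p)a_+(q)\leq a_+(p)^2+a_+(q)^2$ and $a_-^2\leq\frac12$, in every channel
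\begin{equation}\label{eq:dom}
0\leq k_\tau(p,q)\leq\big(1+E(p)^{-1}+E(q)^{-1}\big)\,k(t-s)\,.
\end{equation}
This is our substitute for the heat kernel comparison in \cite{FM}. For $g=1$, the next lemma is close to Tix's observation \cite{Tix} that the mass is a bounded perturbation.

\begin{lemma}\label{comparison}
Let $0\leq\sigma<\frac12$ and let $g\geq0$ be a bounded nondecreasing function of $|p|$ such that
\begin{equation}\label{eq:slow}
\frac{1+g(p)}{1+g(q)}\leq C_0\Big(\frac{E(p)}{E(q)}\Big)^{4\sigma}\qquad\text{for}\ p\geq q\geq0\,.
\end{equation}
Put $\tilde g(t):=g(e^t)$ and, for a positive function $\omega$ on $\R$ with $k*\omega\lesssim\omega$,
$$
d:=\tilde g-\frac{\nu}{2\omega}\big(\tilde g\,(k*\omega)+k*(\tilde g\omega)\big)\,.
$$
Then, for $f\in\gH\cap H^1$ and with $C$ depending only on $\sigma$ and $C_0$,
$$
\re\langle gf,Bf\rangle\geq\langle f,|p|\,d(\ln|p|)f\rangle-C\langle f,E^{2\sigma}(1+g)f\rangle\,.
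$$
\end{lemma}

\begin{proof}
Fix a channel and let $v(t):=e^t|f_\tau(e^t)|$. We use $E-1\geq|p|-1$ and \eqref{eq:dom}. The massless terms are
$$
\int\tilde g\,v^2\,dt-\frac\nu2\iint\big(\tilde g(t)+\tilde g(s)\big)k(t-s)v(t)v(s)\,dt\,ds\,.
$$
They are at least $\int v^2d\,dt$, because $2v(t)v(s)\leq v(t)^2\frac{\omega(s)}{\omega(t)}+v(s)^2\frac{\omega(t)}{\omega(s)}$. We write the contribution of $E(p)^{-1}+E(q)^{-1}$ as a quadratic form in the function $e^{-t/2}E^\sigma(1+g)^{1/2}v\in L^2(\R)$. For $p\geq q$ its kernel is bounded by a constant times
$$
\Big(\frac{1+g(p)}{1+g(q)}\Big)^{\frac12}\frac{(pq)^{1/2}\,k(t-s)}{E(p)^\sigma E(q)^{1+\sigma}}\lesssim e^{(\sigma+\frac12)|t-s|}\,k(t-s)\,.
$$
The right side is an integrable function of $t-s$, so the form is bounded.
\end{proof}

For $P\geq1$ we shall use the multipliers
\begin{equation}\label{eq:g}
g_P:=\begin{cases}P^{2\kappa}\big(1-e^{-(|p|/P)^{2\kappa}}\big)&\text{if}\ \kappa>0\,,\\ \ln(1+p^2)-\ln(1+p^2/P^2)&\text{if}\ \kappa=0\,.\end{cases}
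\end{equation}
They satisfy \eqref{eq:slow}, uniformly in $P$, with $\sigma=\sigma_\nu:=\max\{\frac\kappa2,\frac14\}<\frac12$. Indeed, $1+g_P$ is comparable to $(E\wedge P)^{2\kappa}$ if $\kappa>0$, and $g_P(p)-g_P(q)\leq2\ln(E(p)/E(q))$ for $p\geq q$ if $\kappa=0$. Bounds like part (a) of the next proposition appear in \cite{Frank}. Part (b) is the source of the exponent $\eta_\nu$.

\begin{proposition}\label{weighted}
Let $f\in\gH\cap H^1$.
\begin{enumerate}
\item[(a)] For $0<\sigma<\frac12$ we have $\langle f,Bf\rangle\geq C^{-1}\|f\|_{H^\sigma}^2-C\|f\|^2$.
\item[(b)] Uniformly in $P\geq1$,
$$
\re\langle g_Pf,Bf\rangle\geq C^{-1}P^{1+2\kappa}\|\one_{P\leq|p|\leq2P}f\|^2-C\langle f,E^{2\sigma_\nu}(1+g_P)f\rangle\,.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $z:=1-2\sigma$. We apply Lemma~\ref{comparison} with $g=1$, with exponent zero in \eqref{eq:slow}, and with $\omega(t)=2-1\wedge e^{-zt}$. Then $d$ is bounded and, for $t\geq0$, \eqref{eq:laplace} and \eqref{eq:tail} give
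$$
\omega\,d\geq\omega-\nuc\,k*\omega=\big(\nuc\cL(z)-1\big)e^{-zt}+O(e^{-t})\,.
$$
As $\nuc\cL(z)>1$, the claim follows.

(b) We take $\omega(t)=e^{-\kappa t}$, so that $\nu k*\omega=\omega$. With the probability measure $d\mu(s):=\nu k(s)e^{-\kappa s}ds$ we get
$$
2d(t)=\tilde g_P(t)-\int\tilde g_P(t+s)\,d\mu(s)\,.
$$
Let $\kappa>0$. Then $\tilde g_P$ is a strictly concave function of $e^{2\kappa t}$, and $\int e^{2\kappa s}d\mu=\nu\cL(\kappa)=1$. By Jensen's inequality and scaling, $2d(t)=P^{2\kappa}d_1(t-\ln P)$, where $d_1$ is continuous, positive and independent of $P$. This proves the claim.

Let $\kappa=0$. Then $\mu$ is even and $\tilde g_P(t)=2t+b(-t)-b(t-\ln P)$ with the strictly convex function $b(t):=\ln(1+e^{2t})$. Hence $2d(t)=d_1(t-\ln P)-d_1(-t)$, where $d_1:=\mu*b-b>0$. The function $d_1$ is even, because $b(t)-b(-t)=2t$. It is $O(e^t)$ as $t\to-\infty$, because $\int b(s)e^{-s}ds<\infty$. Thus $e^td_1(-t)$ is bounded, and the second term costs at most $C\|f\|^2$.
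\end{proof}

We write $\fb$ for the closed form of $B$ and $\|\cdot\|_\fb$ for its form norm. By part (a) and the compactness of $E^{-\sigma}|x|^{-1}E^{-1}$, the resolvents of $B$ and $E-1$ differ by a compact operator. So the essential spectrum of $B$ is $[0,\infty)$.

\subsection{Absence of a zero mode}

The next result ensures that the limit in Theorem~\ref{main} is unique. Balinsky and Evans \cite{BE} excluded embedded eigenvalues for $\nu\leq\frac34$ by a virial theorem. We follow their approach, with a different estimate at the end.

\begin{proposition}\label{virial}
The operator $B$ has no eigenvalue in $[0,\infty)$.
\end{proposition}

\begin{proof}
Let $T_m$ be the map \eqref{eq:T} with $p$ replaced by $p/m$, and let
$$
B(m):=\sqrt{p^2+m^2}-m-\nu\,T_m^*|x|^{-1}T_m\,.
$$
A dilation transforms $B(m)$ into $mB(1)$. Near $m=1$, the first two $m$-derivatives of $T_m$ are multipliers of size $O(E^{-1})$. So, by Hardy's inequality, $B(m)-B(1)$ is bounded and norm differentiable at $m=1$.

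Let $B\psi=\lambda\psi$, where $\psi=(\psi_+,\psi_-)=T\phi\neq0$, and let $\phi_m$ be the dilate of $\phi$ with $B(m)\phi_m=m\lambda\phi_m$. As in \cite{Weidmann}, we divide the identity $\langle\phi_m,(B(m)-B(1))\phi\rangle=(m-1)\lambda\langle\phi_m,\phi\rangle$ by $m-1$ and let $m\to1$. This gives
$$
\lambda\|\psi\|^2=\langle\psi,(E^{-1}-1)\psi\rangle-2\nu\re\langle|x|^{-1}\dot T\phi,\psi\rangle\,,
$$
where $\dot T\phi=\frac12\theta\psi-(0,E^{-1}\psi_-)$ and $\theta:=(E-1)E^{-2}\leq\frac14$. The eigenvalue equation, tested with $\theta\psi\in\gH\cap H^1$, reads $\nu\langle|x|^{-1}\theta\psi,\psi\rangle=\langle\psi,\theta(E-1-\lambda)\psi\rangle$. Put $u:=E^{-1}\psi_-\in H^1$. Since $|\hat\psi_-|=a_-|\hat\psi|$, we have $u\neq0$ and
\begin{equation}\label{eq:virial}
\tfrac12\lambda\langle\psi,(1-\theta)\psi\rangle=\nu\re\langle|x|^{-1}u,Eu\rangle-\langle u,(2E^2-E)u\rangle\,.
\end{equation}
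Expanding $\|\nabla u+(1+\frac1{2|x|})\frac{x}{|x|}u\|^2\geq0$ shows that $\frac14|x|^{-2}+|x|^{-1}\leq E^2$. Therefore
$$
\re\langle|x|^{-1}u,Eu\rangle\leq\big\langle u,\big((E-1)^2+\tfrac14|x|^{-2}+|x|^{-1}\big)u\big\rangle\leq\langle u,(2E^2-2E+1)u\rangle\,.
$$
As $\nu<1$, the right side of \eqref{eq:virial} is at most $-\langle u,(E-1)u\rangle<0$. Hence $\lambda<0$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proposition}\label{lower}
There is an eigenfunction $\psi$ of $B$ with negative eigenvalue such that $\int_{|x|<s}|\psi|^2dx\gtrsim s^{3-2\eta_\nu}$ for $0<s\leq1$.
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(\R^3)$ be radial and normalized, and put
\begin{equation}\label{eq:trial}
f_L:=\Lambda\big(L^{-3/2}\phi(\cdot/L),0,0,0\big)\,.
\end{equation}
The projection changes the function by $O(L^{-1})$ in $L^2$, and $\|\nabla f_L\|=O(L^{-1})$. By Hardy's inequality, $L\langle f_L,Bf_L\rangle\to-\nu\int|\phi|^2|x|^{-1}dx$ as $L\to\infty$. The function $f_L$ lies in a channel $\tau$ with $(\ell,\ell')=(0,1)$. This channel thus has a lowest eigenvalue $\lambda<0$. Since $k_\tau>0$, there is an eigenfunction $\psi$ with $\psi_\tau\geq0$. The function $v(t):=e^t\psi_\tau(e^t)$ solves
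$$
v(t)=\frac{\nu e^t}{E(e^t)-1-\lambda}\int k_\tau(e^t,e^s)v(s)\,ds\,,
$$
so we may take it positive and lower semicontinuous. From $a_+^2\geq\frac12$, $a_-^2\geq\frac12(1-1/p)$ and $E-1\leq p$ we get
$$
v(t)\geq\mathcal Tv(t):=\nu\int_0^\infty k(t-s)\big(1-Ce^{-t}-e^{-s}\big)_+v(s)\,ds\,.
$$
Fix $z\in(\kappa,1)$ and let $v_1(t):=e^{-\kappa t}+e^{-zt}$ and $v_2(t):=t+2-e^{-t/2}$. By \eqref{eq:laplace} and \eqref{eq:tail}, for all $t$ beyond some $t_0>0$,
\begin{align*}
\mathcal Tv_1&\geq v_1+(\nu\cL(z)-1)e^{-zt}-C(1+t)e^{-t}\geq v_1\,,\\
\mathcal Tv_2&\leq v_2-(\nuc\cL(\tfrac12)-1)e^{-t/2}+Ce^{-t}<v_2\,.
\end{align*}
Choose $\delta>0$ with $\delta v_1\leq v$ on $[0,t_0]$. If $a:=\sup_{t\geq0}(\delta v_1-v)/v_2$ were positive, it would be attained at some $t>t_0$. There we would have $av_2=\delta v_1-v\leq\mathcal T(\delta v_1-v)\leq a\mathcal Tv_2<av_2$, which is absurd. Hence $v\geq\delta e^{-\kappa t}$ for $t\geq0$.

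Up to a constant phase, the first component $\psi^1$ of $\psi$ therefore has a nonnegative Fourier transform that is $\gtrsim|p|^{\eta_\nu-3}$ for $|p|\geq1$. Take $0\neq\zeta\in C_c^\infty(\{|x|<1\})$ with $\hat\zeta\geq0$. Then $|\langle\zeta(\cdot/s),\psi^1\rangle|\gtrsim s^{3-\eta_\nu}$, and the Schwarz inequality gives the claim.
\end{proof}

\section{Optimal bounds on averages}\label{s:averages}

From now on we assume $\epsilon N\leq A$ and $\min_{i\neq j}|R_i-R_j|\geq8$.

\subsection{Localization}

We shall use that
\begin{equation}\label{eq:mult}
|x-a|^{-1}:H^s\to H^{s-1}\quad\text{is bounded for}\ 0\leq s<\tfrac32\,.
\end{equation}
For $s\leq1$ this follows from Hardy's inequality by duality and interpolation. For $s>1$ one adds that $|p|^{s-1}|x|^{-1}|p|^{-s}$ is bounded, since in each partial wave it is dominated by convolution with $e^{(s-1/2)t}Q_0(\cosh t)$.

By a \emph{cutoff} we mean a smooth $\chi:\R^3\to[0,1]$ such that $\nabla\chi$ has compact support and $\sqrt{1-\chi^2}$ is smooth. We put
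$$
X_\chi:=\Lambda\chi|_\gH\,,\qquad K_\chi:=[\Lambda,\chi]\,,\qquad[\chi]:=\|\widehat{\nabla\chi}\|_{L^1}\,,
$$
so that $X_\chi f=\chi f+K_\chi f$ for $f\in\gH$. We drop the index when $\chi$ is clear. Since $|E(p)-E(q)|+E(p)|\Lambda(p)-\Lambda(q)|\lesssim|p-q|$, we have
\begin{equation}\label{eq:comm}
\|[E,\chi]\|+\|EK\|+\|KE\|\lesssim[\chi]\,.
\end{equation}
We fix a cutoff that equals one for $|x|\leq1$ and vanishes for $|x|\geq2$. Its translate by $y$, dilated about $y$ by the factor $L$, is denoted by $\chi_{y,L}$. Note that $[\chi_{y,L}]\lesssim L^{-1}$. Finally, $\chi_y:=\chi_{y,1}$ and $w_y(x):=\langle x-y\rangle^{-4}$.

\begin{lemma}\label{ims}
Let $U=\sum_ic_i|x-a_i|^{-1}$ with real $c_i$ and $\sum_i|c_i|\lesssim1$. Put $\fa[f',f]:=\langle f',(E-1+U)f\rangle$ and $\cR:=[E,\chi]+UK+KU$, where $\chi$ is a cutoff. Then $\|\cR\|\lesssim[\chi]$ and, for $f,f'\in\gH\cap H^1$,
\begin{gather}
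\fa[f',Xf]=\fa[Xf',f]+\langle f',\cR f\rangle\,,\label{eq:ims1}\\
\big|\fa[\Lambda\chi^2f,f]-\fa[Xf,Xf]\big|\lesssim[\chi](1+[\chi])\|f\|^2\,.\label{eq:ims2}
\end{gather}
If $\chi=\chi_y$, the right side of \eqref{eq:ims2} can be replaced by $\|w_yf\|^2$, and
\begin{equation}\label{eq:ims3}
\|\cR f\|_{H^\sigma}+\|Kf\|_{H^{1+\sigma}}\lesssim\|w_yf\|_{H^\sigma}\qquad\text{for}\ 0\leq\sigma<\tfrac12\,.
\end{equation}
\end{lemma}

\begin{proof}
Identity \eqref{eq:ims1} follows from $Xf=\chi f+Kf$ and $K^*=-K$. Since $\Lambda\chi^2f=X^2f-\Lambda\chi Kf$, the difference in \eqref{eq:ims2} equals
$$
-\langle Xf,\cR f\rangle-\langle(E-1+U)\Lambda\chi Kf,f\rangle\,.
$$
The unweighted bounds now follow from \eqref{eq:mult} and \eqref{eq:comm}. For the weighted ones, note that $E$ and $\Lambda$ are smooth symbols of orders $1$ and $0$, that $w_y^{-1}$ is a polynomial and that $\chi_y$ has compact support. Commuting the polynomial through the symbols shows that $[E,\chi_y]w_y^{-1}$, $Kw_y^{-1}$, $w_y^{-1}\Lambda\chi_y$ and $w_y^{-1}E\Lambda\chi_y$ have orders $0$, $-1$, $0$ and $1$ on the Sobolev scale, uniformly in $y$. It remains to apply \eqref{eq:mult} with $s=1$, $\sigma$ and $1+\sigma$.
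\end{proof}

Let $h:=H_1$ and let $B_j$ be $B_{\nu_j}$ translated to $R_j$. For $1\leq L\leq\frac18\min_{i\neq j}|R_i-R_j|$, let $X_j$ correspond to $\chi_{R_j,L}$ and $X_0$ to $(1-\sum_j\chi_{R_j,L}^2)^{1/2}$. By \eqref{eq:comm}, $\||x-R_i|^{-1}X_j\|\lesssim L^{-1}$ for $i\neq j$. Summing \eqref{eq:ims2} therefore gives
\begin{equation}\label{eq:hlower}
h\geq\sum_{j=1}^JX_jB_jX_j+X_0(E-1)X_0-CL^{-1}\,.
\end{equation}
In particular $h\geq-C$, and $H_N$ is bounded from below. Adding a slow electron far away from a trial state shows that $\cE_N\leq\cE_{N-1}\leq\ldots\leq\cE_0:=0$.

\subsection{The equation for one electron}

Following M.~and T.~Hoffmann-Ostenhof \cite{HO}, we view $\Psi$ as a function of $x=x_1$ with values in $\C^4\otimes\gK$, where $\gK:=\bigwedge^{N-1}\gH$. Then $\rho(x)=\|\Psi(x)\|^2$. One-particle operators and Sobolev norms refer to the variable $x$. We put
$$
\cH:=H_{N-1}-\cE_N\geq0\quad\text{in}\ \gK\,,\qquad W(x):=\epsilon\sum_{n=2}^N|x-x_n|^{-1}\,,\qquad U:=W-V\,.
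$$
Lemma~\ref{ims} applies to this $U$ for fixed $x_2,\ldots,x_N$, with uniform constants. On $\mathcal C:=(\gH\otimes\gK)\cap H^1(\R^{3N})$ we consider the form
$$
\fq[\Phi',\Phi]:=\fa[\Phi',\Phi]+\langle\cH^{1/2}\Phi',\cH^{1/2}\Phi\rangle\,.
$$
It comes from a symmetric operator, and $\fa\geq-C$. Let $\cQ$ be the domain of its closure. On antisymmetric functions $\fq$ is the form of $H_N-\cE_N$, and $\fq$ commutes with antisymmetrization. Hence
\begin{equation}\label{eq:weak}
\Psi\in\cQ\qquad\text{and}\qquad\fq[\Phi,\Psi]=0\quad\text{for all}\ \Phi\in\cQ\,.
\end{equation}

The following operators preserve $\mathcal C$ and are bounded on $\cQ$. First, this holds for every bounded operator from $\gH$ to $\gH\cap H^1$, by Hardy's inequality. Second, it holds for $X_\chi$, as one sees by adding \eqref{eq:ims2} for $\chi$ and $\sqrt{1-\chi^2}$. Consequently it holds for $\Lambda\chi^2=X^2-\Lambda\chi K$, and for $g_P$, which is a constant plus $O(E^{-1})$. When we use these operators in \eqref{eq:weak}, it is understood that the estimates are first made for a sequence in $\mathcal C$ that converges to $\Psi$ in $\cQ$.

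The next lemma disposes of the repulsion. It is a relative of Lieb's inequality $|x|p^2+p^2|x|\geq0$ \cite{Lieb84} and of its fractional versions \cite{CS}.

\begin{lemma}\label{repulsion}
For $f\in H^1(\R^3:\C^4)$, $a\in\R^3$ and $g_P$ as in \eqref{eq:g},
$$
\re\langle g_Pf,|x-a|^{-1}f\rangle\geq0\,.
$$
\end{lemma}

\begin{proof}
We have $g_P=\int_0^\infty(1-e^{t\Delta})\,d\mu(t)$ with a finite measure $\mu\geq0$. For $\kappa>0$ this is the subordination formula used in \cite{FM}: by Bernstein's theorem, $e^{-\lambda^\kappa}$ is the Laplace transform of a probability measure. For $\kappa=0$ one takes $d\mu=t^{-1}(e^{-t}-e^{-P^2t})\,dt$. Let $v:=|x-a|^{-1}$. The kernel of $e^{t\Delta}$ is positive, and $e^{t\Delta}v\leq v$ by Newton's theorem. Therefore
\[
\re\langle e^{t\Delta}f,vf\rangle\leq\iint e^{t\Delta}(x,y)\,v(x)\,\frac{|f(x)|^2+|f(y)|^2}2\,dx\,dy\leq\langle f,vf\rangle\,.\qedhere
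\]
\end{proof}

\subsection{The bound on small balls}

The following proposition does not require $\epsilon$ to be small.

\begin{proposition}\label{averages}
Let $y\in\R^3$ and let $R_j$ be a nucleus closest to $y$. Then, for $0<s\leq1$,
$$
\int_{|x-y|<s}\big(\|\Psi(x)\|^2+s\|\cH^{1/2}\Psi(x)\|^2\big)\,dx\lesssim s^{3-2\eta_{\nu_j}}\,.
$$
\end{proposition}

\begin{proof}
Let $\chi:=\chi_y$, $w:=w_y$, $u:=X\Psi$, $\nu:=\nu_j$ and $\kappa:=1-\eta_\nu$. Let $\fb$ be the form of $B_j$ and $V'$ the potential of the other nuclei. These have distance at least $4$ from $y$. Writing $V'u=V'\chi\Psi+V'K\Psi$, we find from \eqref{eq:mult} and \eqref{eq:ims3} that
\begin{equation}\label{eq:F}
\|V'u\|_{H^\sigma}+\|\cR\Psi\|_{H^\sigma}\lesssim\|w\Psi\|_{H^\sigma}\,,\qquad0\leq\sigma<\tfrac12\,.
\end{equation}
As $V'X$ is bounded and $W\geq0$, the operator $X$ maps $\cQ$ continuously into the form domain of $B_j$, and hence into $H^\sigma$. This justifies the limits taken below.

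\medskip
\emph{Step 1.} We show that, for all $\sigma<\frac12$,
\begin{equation}\label{eq:step1}
\|w\Psi\|_{H^\sigma}+\|w\cH^{1/2}\Psi\|+\|u\|_\fb\lesssim1\,.
\end{equation}
Let $a:=\sup_z\|\chi_z\Psi\|\leq N^{1/2}$, and note that $\|w\Psi\|\lesssim a$. We take $\Phi=\Lambda\chi^2\Psi$ in \eqref{eq:weak}. By Lemma~\ref{ims}, \eqref{eq:F} and $W\geq0$,
$$
\fb[u,u]+\|\cH^{1/2}\chi\Psi\|^2\leq Ca^2\,.
$$
Since $\chi\Psi=u-K\Psi$, Proposition~\ref{weighted}(a) yields, for $0<\sigma<\frac12$,
\begin{equation}\label{eq:step1a}
\|\chi\Psi\|_{H^\sigma}+\|\chi\cH^{1/2}\Psi\|+\|u\|_\fb\lesssim a\,.
\end{equation}
The Pauli principle, $0\leq\gamma\leq1$, bounds the low momenta by a heat kernel:
$$
\|e^{-t|p|}\chi\Psi\|^2=\Tr\big(\gamma\,\chi e^{-2t|p|}\chi\big)\leq4\int\chi(x)^2\,e^{-2t|p|}(x,x)\,dx\lesssim t^{-3}\,.
$$
Also $\|(1-e^{-t|p|})\chi\Psi\|\leq t^\sigma\|\chi\Psi\|_{H^\sigma}$. Taking the supremum over $y$ gives $a\lesssim t^{-3/2}+t^\sigma a$, and a small $t$ gives $a\lesssim1$. Now \eqref{eq:step1} follows from \eqref{eq:step1a} by a partition of unity on the unit scale, because $w$ and $\nabla w$ are summable over unit cubes.

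\medskip
\emph{Step 2.} We remove the repulsion and pass to the massless operator. By \eqref{eq:ims1} and \eqref{eq:weak}, $\fq[g_Pu,u]=\langle g_Pu,\cR\Psi\rangle$. We take real parts, drop the term with $W$ by Lemma~\ref{repulsion}, and apply Proposition~\ref{weighted}(b). With $\sigma:=\sigma_\nu$ and $I_P:=\langle u,E^{2\sigma}(1+g_P)u\rangle$ we obtain
\begin{equation}\label{eq:step2}
\begin{split}
P^{1+2\kappa}\|\one_{P\leq|p|\leq2P}u\|^2+\|g_P^{1/2}\cH^{1/2}u\|^2&\lesssim I_P+|\langle g_Pu,\cR\Psi+V'u\rangle|\\
&\lesssim1+I_P\,.
\end{split}
\end{equation}
The last inequality uses \eqref{eq:F}, \eqref{eq:step1} and the bound $g_PE^{-\sigma}\lesssim E^\sigma(1+g_P)^{1/2}$, which comes from \eqref{eq:slow} with $q=0$.

\medskip
\emph{Step 3.} We claim that $I_P\lesssim1$. If $\kappa=0$, then $g_P\leq2\ln E$, and the claim is contained in \eqref{eq:step1a}. Let $\kappa>0$ and suppose that $\|u\|_{H^\theta}\lesssim1$ for some $\theta\geq\sigma$. Then $I_P\lesssim P^{2(\kappa+\sigma-\theta)_+}$. If $\theta\geq\kappa+\sigma$, we are done. Otherwise \eqref{eq:step2} gives $\|\one_{P\leq|p|\leq2P}u\|\lesssim P^{-\theta-(1/2-\sigma)}$, so that $\theta$ can be increased by $\frac12(\frac12-\sigma)$. Starting from $\theta=\sigma$, we reach the claim in finitely many steps.

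We insert this into \eqref{eq:step2} and, if $\kappa>0$, let $P\to\infty$ in the second term. The function $K\Psi=u-\chi\Psi$ is controlled by \eqref{eq:ims3} and \eqref{eq:step1}, since $\kappa<1$. Thus
$$
\|\one_{P\leq|p|\leq2P}\,\chi\Psi\|\lesssim P^{\eta_\nu-\frac32}\qquad\text{and}\qquad\|\chi\cH^{1/2}\Psi\|_{H^\kappa}\lesssim1\,.
$$
Summing the first bound over dyadic $P$, and using $\eta_\nu>0$, we get
$$
\|\one_{|p|\leq1/s}\,\chi\Psi\|_{L^\infty}\lesssim s^{-\eta_\nu}\qquad\text{and}\qquad\|\one_{|p|>1/s}\,\chi\Psi\|\lesssim s^{\frac32-\eta_\nu}\,.
$$
This proves the assertion for $\Psi$. By the second bound and the inequalities of Sobolev and H\"older, $\int_{|x-y|<s}\|\cH^{1/2}\Psi\|^2dx\lesssim s^{2\kappa}=s^{2-2\eta_\nu}$.
\end{proof}

\section{Pointwise bounds}\label{s:pointwise}

Let $r(x):=1\wedge\min_j|x-R_j|$.

\begin{proposition}\label{pointwise}
There is an $\epsilon_0>0$ such that, for $\epsilon\leq\epsilon_0$, the function $x\mapsto\Psi(x)$ is continuous away from the nuclei. If $r:=r(y)>0$ and $R_j$ is a nucleus closest to $y$, then, for $|x-y|<r/32$,
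$$
\|\Psi(y)\|\lesssim r^{-\eta_{\nu_j}}\qquad\text{and}\qquad\|\Psi(x)-\Psi(y)\|\lesssim r^{-\eta_{\nu_j}}\big(|x-y|/r\big)^{1/4}\,.
$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2} given Proposition \ref{pointwise}]
The first bound is \eqref{eq:main2}. For $J=1$ and $\epsilon=0$, the Slater determinant of the first $N$ eigenfunctions of $B_\nu$ is a ground state. Since the bound does not depend on $N$, we get the first part of \eqref{eq:main2h}. The second part is Proposition~\ref{lower}.
\end{proof}

The repulsion has the same order as the kinetic energy. We shall treat it as a small perturbation of $\cH$ instead.

\begin{lemma}\label{relative}
If $\zeta$ is a cutoff and $\zeta V$ is bounded, then, for $f\in\dom h$,
\begin{equation}\label{eq:elliptic}
\|\zeta f\|_{H^1}\lesssim\|hf\|+\big(1+\|\zeta V\|_\infty+[\zeta]\big)\|f\|\,.
\end{equation}
Moreover, $W(x)\lesssim\epsilon\cH+r(x)^{-1}$ in the sense of forms on $\gK$.
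\end{lemma}

\begin{proof}
In $H^{-1}$ we have $Df=(h+1)f+\Lambda Vf$, and hence
$$
D\zeta f=\zeta(h+1)f-i(\bm\alpha\cdot\nabla\zeta)f+\Lambda\zeta Vf-K_\zeta Vf\,.
$$
This gives \eqref{eq:elliptic}, by \eqref{eq:mult} and \eqref{eq:comm}. Take $\zeta=\chi_{x,r/4}$ with $r=r(x)$. By Hardy's inequality, $\||\cdot-x|^{-1}f\|\lesssim\|(h+C/r)f\|$, where $C$ is so large that $h+C/r\geq1/r$. Operator monotonicity of the square root implies $|\cdot-x|^{-1}\lesssim h+C/r$ as forms on $\gH$. We sum over the electrons $2,\ldots,N$ and use $\sum_nh_n\leq H_{N-1}\leq\cH$ and $\epsilon N\leq A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pointwise}]
\emph{Step 1.} We rescale. Let $\eta:=\eta_{\nu_j}$. We replace $\Psi(x)$ by $r^\eta\Psi(y+rx)$, $\cH$ by $r\cH$, and $V(x)$, $W(x)$ by $rV(y+rx)$, $rW(y+rx)$, keeping the notation. Now $D$, $E$ and $\Lambda$ are the operators with mass $r\in(0,1]$, and $U$ is a sum of Coulomb potentials with the same charges as before. Let $\Omega_i:=\{|x|<2^{-i-1}\}$. On $\Omega_0$ we have $V\lesssim1$ and, by Lemma~\ref{relative}, $W(x)\lesssim\epsilon\cH+1$. Let $M:=\cH+\lambda$ with $\lambda\geq1$. For $x\in\Omega_0$, the form $M^{-1/2}W(x)M^{-1/2}$ defines an operator $\cW(x)$ on $\gK$ with
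$$
\|\cW(x)\|\lesssim\epsilon+\lambda^{-1}\,.
$$
We put $\cW:=0$ outside $\Omega_0$, and
$$
S_1:=M(E+M)^{-1}\Lambda\,,\qquad S_2:=M^{1/2}(E+M)^{-1}\Lambda\,.
$$
We use the following form of Mikhlin's theorem \cite[Theorem~6.1.6]{BL}. A multiplier $S(p)$, with values in the bounded operators on a Hilbert space, that satisfies $\|\partial^aS(p)\|\leq C|p|^{-|a|}$ for $|a|\leq2$ is bounded on the vector valued space $L^q(\R^3)$, $1<q<\infty$, with a norm that depends only on $C$ and $q$. It applies to $S_1$ and $\langle p\rangle^{1/2}S_2$, uniformly in $r$, $\lambda$ and $\cH$. We can therefore fix $\lambda$ and $\epsilon_0$ such that
\begin{equation}\label{eq:small}
\|S_1\cW\|_{L^q\to L^q}\leq\tfrac12\qquad\text{for}\ q\in\{2,3,6,12\}\,.
\end{equation}
Let $\Theta:=M^{1/2}\Psi$, so that $\|\Psi(x)\|\leq\|\Theta(x)\|$. By Proposition~\ref{averages},
\begin{equation}\label{eq:scaled}
\Big(s^{-3}\int_{|x|<s}\|\Theta\|^2\,dx\Big)^{1/2}\lesssim s^{-\eta}+r^\eta\qquad\text{for all}\ s\geq1\,.
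\end{equation}

\medskip
\emph{Step 2.} We localize the equation. Let $\Pi$ be the projection onto $\gK$ in the variables $2,\ldots,N$, and let $Y:=M^{-1/2}\Pi U\Psi\in H^{-1}$. On $\Omega_0$ we have $Y=\cW\Theta-VM^{-1/2}\Psi$. Testing \eqref{eq:weak} with product functions gives
$$
M^{-1/2}(D-r+\cH)\Psi+\Lambda Y=0\,.
$$
For $i\in\{0,1,2,3\}$ fix $\zeta\in C_c^\infty(\Omega_i)$ with $\zeta=1$ on $\Omega_{i+1}$, and let $K:=[\Lambda,\zeta]$. We apply $\Lambda\zeta$ to the equation and find
$$
M^{-1/2}(E+M)\Lambda\zeta\Psi=\Lambda(G-\cW\zeta\Theta)\,,
$$
where
$$
G:=M^{-1/2}\big((\lambda+r+V)\zeta-i\bm\alpha\cdot\nabla\zeta\big)\Psi+KY\,.
$$
Since $\zeta\Psi=\Lambda\zeta\Psi-K\Psi$, it follows that
\begin{equation}\label{eq:fixed}
(1+S_1\cW)\zeta\Theta=S_1G-K\Theta\,,\qquad\zeta\Psi=S_2(G-\cW\zeta\Theta)-K\Psi\,.
\end{equation}

\medskip
\emph{Step 3.} We estimate the commutators. We have $\Lambda=\frac12(1+DE^{-1})$, and $E^{-1}$ is convolution with $r\mathrm K_1(r|x|)/(2\pi^2|x|)$, where $\mathrm K_1$ is the modified Bessel function. So the kernel of $\Lambda$ obeys $|\partial^a\Lambda(x)|\lesssim|x|^{-3-|a|}e^{-r|x|/2}$ for $x\neq0$. Hence $K(x,z)=\Lambda(x-z)(\zeta(z)-\zeta(x))$ satisfies
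\begin{equation}\label{eq:kernel}
|K(x,z)|\lesssim|x-z|^{-2}\wedge|x-z|^{-3}\,,\qquad|\nabla_xK(x,z)|\lesssim|x-z|^{-3}\,.
\end{equation}

Let $F$ be one of $\Psi$, $\Theta$ and $Y$. The contribution of $z\notin\Omega_i$ to $KF$ is supported in the support of $\zeta$, and it is bounded in $C^1$. To see this we sum over dyadic radii $s\geq1$. For $\Psi$ and $\Theta$, \eqref{eq:scaled} gives the bound $\sum_s(s^{-\eta}+r^\eta)e^{-rs/4}\lesssim1$. For $Y$ we use the Schwarz inequality for fixed $x_2,\ldots,x_N$, together with $\int_{|z|<s}U^2dz\lesssim s$, and get the bound $\sum_ss^{-3}s^{1/2}s^{3/2}\lesssim1$. Young's inequality for the contribution of $\Omega_i$ now shows that
\begin{equation}\label{eq:Kq}
\|KF\|_{L^{\tilde q}}\lesssim1+\|F\|_{L^q(\Omega_i)}\qquad\text{if}\ q,\tilde q\in[2,\infty]\ \text{and}\ \tfrac1q-\tfrac1{\tilde q}<\tfrac13\,.
\end{equation}
Moreover, \eqref{eq:kernel} implies
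$$
|K(x,z)-K(x',z)|\lesssim|x-x'|^{1/4}\big(|x-z|^{-9/4}+|x'-z|^{-9/4}\big)\,,
$$
and so, by H\"older's inequality,
\begin{equation}\label{eq:Kh}
\|K\Psi\|_{C^{1/4}}\lesssim1+\|\Psi\|_{L^{12}(\Omega_i)}\,.
\end{equation}

\medskip
\emph{Step 4.} Let $(q_0,\ldots,q_5):=(2,2,3,6,12,\infty)$. We show by induction that
$$
\|\Theta\|_{L^{q_i}(\Omega_i)}+\|\Psi\|_{L^{q_{i+1}}(\Omega_i)}\lesssim1\qquad\text{for}\ i=0,\ldots,4\,.
$$
The case $i=0$ is contained in \eqref{eq:scaled}. Assume the bound for some $i\leq3$. By \eqref{eq:Kq}, $G$ and $K\Theta$ are bounded in $L^2\cap L^{q_{i+1}}$. By \eqref{eq:small}, the Neumann series for $(1+S_1\cW)^{-1}$ converges in both spaces. As $\zeta\Theta\in L^2$, the first equation in \eqref{eq:fixed} shows that $\zeta\Theta$ is bounded in $L^{q_{i+1}}$. Then $S_2(G-\cW\zeta\Theta)$ is bounded in the Bessel potential space $H^{1/2,q_{i+1}}\subset L^{q_{i+2}}$. By \eqref{eq:Kq}, $K\Psi$ is bounded in $L^{q_{i+2}}$ as well. The second equation in \eqref{eq:fixed} completes the induction step.

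For $i=3$ we use, in addition, \eqref{eq:Kh} and $H^{1/2,12}\subset C^{1/4}$. This gives $\|\Psi\|_{C^{1/4}(\Omega_4)}\lesssim1$, which is the assertion in rescaled form.
\end{proof}

\section{The hydrogenic limit}\label{s:limit}

\subsection{Removing and adding an electron}

Let $f\in\gH\cap H^1$ and $\Psi_f:=\int f(x)^*\Psi(x)\,dx\in\gK$, so that $\|\Psi_f\|^2=\langle f,\gamma f\rangle$. We put
$$
I(f):=\langle Wf\otimes\Psi_f,\Psi\rangle\,.
$$
Taking $\Phi=f\otimes\Psi_f$ in \eqref{eq:weak}, we obtain
\begin{equation}\label{eq:remove}
\langle hf,\gamma f\rangle+I(f)=-\|\cH^{1/2}\Psi_f\|^2\leq0\,.
\end{equation}
The counterpart of this for adding an electron is
\begin{equation}\label{eq:add}
\begin{split}
(\cE_{N+1}-\cE_N)\langle f,(1-\gamma)f\rangle&\leq\re\big(\langle hf,(1-\gamma)f\rangle-I(f)\big)\\
&\quad+\epsilon\iint\frac{|f(x)|^2\rho(y)}{|x-y|}\,dx\,dy\,.
\end{split}
\end{equation}
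To prove it, give the new electron the label $0$ and let $\pi_n$ exchange the labels $0$ and $n$. Let $\Xi:=N^{-1/2}f\otimes\Psi$. The antisymmetric function $(N+1)^{-1/2}(1-\sum_n\pi_n)\Xi$ has squared norm $\langle f,(1-\gamma)f\rangle$. In this function, the form of $H_{N+1}-\cE_N$ equals
$$
\Big\langle(1-N\pi_1)\Xi,\Big(h_0+\epsilon\sum_{n=1}^N|x_0-x_n|^{-1}\Big)\Xi\Big\rangle\,.
$$
(If $\Psi$ is approximated by antisymmetric $\Psi'\in\mathcal C$, the additional term is $N^{-1}\|f\|^2\fq[\Psi',\Psi']-\fq[f\otimes\Psi'_f,\Psi']$, which tends to zero.) The part with $h_0$ gives $\re\langle hf,(1-\gamma)f\rangle$, and the direct part of the interaction gives the double integral. The exchange terms with $n\geq2$ give $-\re I(f)$. The exchange term with $n=1$ is nonpositive, because the Coulomb kernel is positive definite. This proves \eqref{eq:add}.

\subsection{Proof of Theorem \ref{main}}

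The argument follows the characterization of ground states of infinite systems by stability under local perturbations; see \cite[Section~5.3]{BrRo}. We may assume $R_j=0$, and we write $B:=B_{\nu_j}$. Since $0\leq\gamma\leq1$, every subsequence has a further subsequence along which $\gamma$ converges in the weak operator topology, say to $\gamma_\infty$. We identify $\gamma_\infty$ in the first three steps.

\medskip
\emph{Step 1.} We show that, for Schwartz functions $f\in\gH$,
\begin{equation}\label{eq:limit}
\langle Bf,\gamma_\infty f\rangle\in(-\infty,0]\qquad\text{and}\qquad\langle Bf,(1-\gamma_\infty)f\rangle\geq0\,.
\end{equation}
We pass to the limit in \eqref{eq:remove} and \eqref{eq:add}, with constants that may depend on $f$. The other nuclei recede to infinity, so $hf\to Bf$ in $\gH$. By Proposition~\ref{averages}, the mass of $\rho$ in unit balls is bounded. Splitting the integral at $|x|=N^{1/3}$ gives
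$$
\int\langle x\rangle^{-a}\rho(x)\,dx\lesssim N^{1-a/3}\qquad\text{for}\ a=1,2\,.
$$
Hence the last term in \eqref{eq:add} is $\lesssim\epsilon N^{2/3}\leq AN^{-1/3}$. Next, $\int|w_0^{-1}f|^2|x-x_2|^{-2}dx\lesssim\langle x_2\rangle^{-2}$, and therefore, by \eqref{eq:step1},
$$
|I(f)|\leq\|Ww_0^{-1}f\otimes\Psi_f\|\,\|w_0\Psi\|\lesssim\epsilon(N-1)\|\langle x_2\rangle^{-1}\Psi_f\|\,.
$$
For fixed $x_2$, the function $\Psi$ is antisymmetric in the other $N-1$ variables. The Pauli principle thus gives $(N-1)\|\langle x_2\rangle^{-1}\Psi_f\|^2\leq\|f\|^2\int\langle x\rangle^{-2}\rho\,dx$. So $|I(f)|\lesssim\epsilon N^{2/3}\to0$.

It remains to see that $\cE_{N+1}-\cE_N\to0$. Consider a normalized trial state of $N+1$ electrons with density matrix $\gamma'$. If we drop the repulsion between the first electron and the others, we see that its energy is at least $\cE_N+(N+1)^{-1}\Tr h\gamma'$. By \eqref{eq:hlower} and $0\leq X_i\gamma'X_i\leq1$, we have for every $\delta>0$
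$$
0\geq\cE_{N+1}-\cE_N\geq-\frac1{N+1}\sum_{i=1}^J\Tr(B_{\nu_i}+\delta)_--J\delta-\frac CL\,.
$$
The traces are finite, and $L$ may be taken arbitrarily large along the sequence. This proves \eqref{eq:limit}.

\medskip
\emph{Step 2.} We extend \eqref{eq:limit} to all $f\in\dom B$. An argument is needed, because the Schwartz functions in $\gH$ are a form core, but in general not an operator core. Let $X$ correspond to $\chi_0$, and let $\cR_0$ be the operator $\cR$ of Lemma~\ref{ims} for $U=-\nu_j|x|^{-1}$. By \eqref{eq:ims1}, $X$ preserves $\dom B$ and $BX=XB+\Lambda\cR_0$. For $\phi\in\dom B$ and $\xi\in\gK$ it follows that
$$
\langle BX\phi\otimes\xi,\Psi\rangle=\fb[\phi\otimes\xi,X\Psi]-\langle\phi\otimes\xi,\cR_0\Psi\rangle\,.
$$
By \eqref{eq:step1} and \eqref{eq:ims3}, $\|\gamma^{1/2}BX\phi\|=\|\Psi_{BX\phi}\|\lesssim\|\phi\|_\fb$. In the limit,
\begin{equation}\label{eq:formbound}
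\|\gamma_\infty^{1/2}BX\phi\|\lesssim\|\phi\|_\fb\qquad\text{for all}\ \phi\in\dom B\,.
\end{equation}
Now let $f\in\dom B$. By \eqref{eq:elliptic} for a single nucleus, $(1-X)f\in H^1$. Choose Schwartz functions $\phi_n,\phi_n'\in\gH$ with $\phi_n\to f$ in the form norm and $\phi_n'\to(1-X)f$ in $H^1$. The Schwartz functions $f_n:=X\phi_n+\phi_n'$ converge to $f$ in the form norm, and $\gamma_\infty^{1/2}Bf_n\to\gamma_\infty^{1/2}Bf$ by \eqref{eq:formbound}. So \eqref{eq:limit} holds for $f$.

\medskip
\emph{Step 3.} Since $\langle Bf,\gamma_\infty f\rangle$ is real on $\dom B$, polarization shows that $\gamma_\infty$ commutes with $B$. The first condition in \eqref{eq:limit} then implies $\gamma_\infty=0$ on the positive spectral subspace of $B$. The second implies $\gamma_\infty=1$ on the negative one. By Proposition~\ref{virial}, $B$ has trivial kernel, so $\gamma_\infty=\one_{(-\infty,0)}(B)$. Hence the whole sequence converges weakly to this projection.

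\medskip
\emph{Step 4.} Eventually $\epsilon\leq A/N\leq\epsilon_0$. By Proposition~\ref{pointwise}, on every compact subset of $(\R^3\setminus\{0\})^2$ the kernels $\gamma(x,y)$ are eventually bounded and equicontinuous. By the Arzel\`a--Ascoli theorem and Step 3, they converge locally uniformly to a continuous integral kernel of $\one_{(-\infty,0)}(B)$. This applies in particular to $J=1$, $\epsilon=0$ and the Slater determinants of the first $N$ eigenfunctions of $B$, of which there are infinitely many by Lemma~\ref{existence}. So the continuous kernel is the series $\gamma^H_{\nu_j}(x,y)$, and Theorem~\ref{main} is proved.\qed

\subsection{Existence of ground states}

We close by checking that the classical argument of Zhislin applies for all $\nu_j\leq\nuc$. For subcritical atoms, see \cite{MV}.

\begin{lemma}\label{existence}
If $\epsilon(N-1)<\sum_j\nu_j$, then $\cE_N<\cE_{N-1}$ and $H_N$ has a ground state.
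\end{lemma}

\begin{proof}
In this proof all parameters are fixed. Suppose first that $\cE_N<\cE_{N-1}$, and let $\Psi_n\in\mathcal C$ be a normalized antisymmetric minimizing sequence. Since $\fq\geq0$ on antisymmetric functions, $\fq[\Phi,\Psi_n]\to0$ uniformly for $\Phi$ in bounded subsets of $\cQ$. We take $\Phi=\Lambda\chi^2\Psi_n$ with $\chi=(1-\chi_{0,L}^2)^{1/2}$ and $L$ large. Then \eqref{eq:ims2} and $\|VX_\chi\|\lesssim L^{-1}$ give
$$
(\cE_{N-1}-\cE_N)\limsup_{n\to\infty}\|\chi\Psi_n\|^2\lesssim L^{-1}\,.
$$
By \eqref{eq:hlower} and Proposition~\ref{weighted}(a), the sequence is also bounded in $H^{1/4}$. By antisymmetry both bounds hold in every variable. So a subsequence converges in $L^2$, and its limit is a ground state.

Suppose next that $H_N$ has a ground state and that $\epsilon N<\sum_j\nu_j$. We use \eqref{eq:add} with the functions $f_L$ from \eqref{eq:trial}. We have $\|hf_L\|+\sup_a\||x-a|^{-1}f_L\|\lesssim L^{-1}$. Also $\|\Psi_{f_L}\|=\|\gamma^{1/2}f_L\|\to0$, since $\gamma$ is compact and $f_L\rightharpoonup0$. So the right side of \eqref{eq:add} equals
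$$
L^{-1}\Big(\epsilon N-\sum_j\nu_j\Big)\int\frac{|\phi|^2}{|x|}\,dx+o(L^{-1})\,,
$$
which is negative for large $L$. Hence $\cE_{N+1}<\cE_N$. The same trial functions give $\cE_1<0$, and the lemma follows by induction.
\end{proof}

\end{document}
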